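\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\FS}{\mathrm{FS}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Bp}{\mathbb{B}_+}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\e}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{known}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]

\begin{document}
\title{Balanced metrics and the Calabi problem\\ for big line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L$ be a big line bundle over a projective manifold and $\Omega$ a smooth volume form. We prove that the $\Omega$-balancing flows of the powers $L^k$ converge in smooth topology on the ample locus, uniformly up to infinite time (Theorem 1). In particular, Donaldson's balanced metrics converge smoothly there to the solution of the Calabi problem in $c_1(L)$. The limit is the $\Omega$-K\"ahler flow, and we show that this flow exists for all time, is smooth on the ample locus and converges (Theorem 2). No nefness, finite generation or Zariski decomposition is assumed. For smooth volume forms, this gives the existence, convergence and interior regularity conjectured by Cao and Keller.
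\end{abstract}

\section{The $\Omega$-balancing flow of a big line bundle}

We begin with balanced metrics for a line bundle which is only big. We then describe the finite and the infinite dimensional flow and state Theorems 1 and 2.

Let $M$ be a connected projective manifold of dimension $n$ and $L$ a big line bundle. Put $N_k=\dim H^0(L^k)$ and $V=\lim n!N_k/k^n>0$. The ample locus is $U=M\setminus\Bp$, where $\Bp$ is the augmented base locus of $L$. We fix a smooth volume form $\Omega>0$ of mass $V$, and a smooth hermitian metric $h$ on $L$ with curvature $\theta\in c_1(L)$ of any sign. We write $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$. The largest nonpositive $\theta$-plurisubharmonic ($\theta$-psh) function $V_\theta$ is continuous on $U$ \cite{Be1}. A $\theta$-psh function $\phi$ has \emph{minimal singularities} if $\phi-V_\theta$ is bounded. In that case $\int_U(\theta+dd^c\phi)^n=V$.

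Yau's solution of the Calabi problem \cite{Y} has the following extension. Existence and uniqueness are due to Boucksom, Eyssidieux, Guedj and Zeriahi \cite{BEGZ}. Smoothness without a nefness assumption was obtained recently by Guyett and Mc Gowan \cite{GM} and by Trusiani \cite{Tr}.

\begin{known}\label{calabi}
There is a $\theta$-psh function $\phi_\Omega$ with minimal singularities, unique up to a constant, such that $(\theta+dd^c\phi_\Omega)^n=\Omega$ on $U$. It is smooth on $U$.
\end{known}

For a function $\phi$ on $M$ and a hermitian inner product $H$ on $H^0(L^k)$, seen as a quadratic form, set
$$\Hilb(\phi)(s)=\frac{N_k}{V}\int_M|s|^2_{h^k}e^{-k\phi}\,\Omega,\qquad
\FS(H)=\frac1k\log\sup_{s\neq0}\frac{|s|^2_{h^k}}{H(s)}.$$
The value $+\infty$ is allowed for $\Hilb(\phi)$. The map $T=\Hilb\circ\FS$ is a smooth self-map of the space of inner products, even when $L^k$ has base points, and $\tr(H^{-1}T(H))=N_k$.

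\begin{definition}
A fixed point $H$ of $T$ is called $\Omega$-balanced, and so is the current $\theta+dd^c\FS(H)$.
\end{definition}

Among inner products of given determinant, the function $\int_M\FS(H)\Omega$ is proper and has a single critical point, which is the balanced one. This follows from \cite{BLY} and \cite[Section 2.2]{Do}, applied to the image of $\Omega$ by the Kodaira map. With a suitable normalization of time, the \emph{rescaled $\Omega$-balancing flow} of Cao and Keller \cite{CK} is
\begin{equation}\label{bal}
\frac{dH_k}{dt}=k\big(T(H_k)-H_k\big),\qquad H_k(0)=\Hilb(0).
\end{equation}
It converges to a balanced inner product $H_k(\infty)$ (Lemma \ref{mono}). We put $\phi_k(t)=\FS(H_k(t))$. The \emph{$\Omega$-K\"ahler flow} is the equation
\begin{equation}\label{flow}
\frac{\partial\phi_t}{\partial t}=1-\frac{\Omega}{(\theta+dd^c\phi_t)^n},\qquad\phi_0=V_\theta .
\end{equation}

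\begin{theorem}\label{main1}
Let $\phi$ be the solution of (\ref{flow}) given by Theorem \ref{main2}. For every compact $K\subset U$, every $\tau>0$ and every $m$,
$$\lim_{k\to\infty}\|\phi_k-\phi\|_{C^0(K\times[0,\infty))}=0,\qquad
\lim_{k\to\infty}\|\phi_k-\phi\|_{C^m(K\times[\tau,\infty))}=0 .$$
In particular, the $\Omega$-balanced metrics of $L^k$ converge in $C^\infty_{loc}(U)$ to the solution $\theta+dd^c\phi_\Omega$ of the Calabi problem.
\end{theorem}

\begin{theorem}\label{main2}
There is a unique continuous function $\phi$ on $U\times[0,\infty)$, with $\phi-V_\theta$ bounded, which solves (\ref{flow}) and which for $t>0$ is smooth with $\theta+dd^c\phi_t>0$. When $t\to\infty$, $\phi_t$ converges to a function $\phi_\infty=\phi_\Omega+\mathrm{const}$, uniformly on $U$ and in $C^\infty_{loc}(U)$.
\end{theorem}

For $L$ ample, the smooth convergence of balanced metrics is due to Donaldson \cite{Do} and Keller \cite{Ke}, using work of X. Wang \cite{WX}. If moreover $\theta>0$, the two flows are treated in \cite{CK}, following Fine \cite{Fi}; see also \cite{FLM} for (\ref{flow}). Still for $L$ ample, weak convergence of balanced metrics holds for all measures of finite energy \cite{BBGZ}. Related singular flows are studied by Dang \cite{Da} in big classes and by Chu, Darvas and Liu \cite{CDL} on klt Fano varieties. The case of a big line bundle is raised in \cite[Section 5.3]{CK}. We compare our results with the conjecture made there in Section \ref{last}.

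The proofs of smooth convergence in the ample case build global approximate solutions to any order in $1/k$. This requires a Bergman expansion on all of $M$, which fails near $\Bp$. We rely instead on the fact that (\ref{bal}) preserves the order between inner products, and we prove \emph{interior a priori estimates for the finite dimensional flows} which do not depend on $k$.

In Section \ref{limit} we treat (\ref{bal}) as a monotone scheme in the sense of Barles and Souganidis \cite{BS}. The monotonicity of $T$ was used for Donaldson's iteration by Berman \cite{Be2} and Takahashi \cite{Ta}. In Section \ref{pde} we construct and study the limit flow. Its Laplacian estimate uses averages over balls of variable radius, an idea taken from \cite{De2,BD}. Section \ref{proof} contains the proof of Theorem \ref{main1}. It adapts to Bergman kernels the small perturbation method of Savin \cite{Sa} (see \cite{WY} for parabolic equations) and B\l ocki's use of contact sets \cite{Bl}.

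\section{The limit of the balancing flows}\label{limit}

Constants are independent of $k$, and $k$ is always large. For a proper algebraic set $Z\supset\Bp$, let $d_Z=\min(1,\mathrm{dist}(\cdot,Z))$. There are a K\"ahler form $\omega_0$, a number $\alpha>0$ and a $\theta$-psh function $\psi_Z$, smooth outside $Z$, with
\begin{equation}\label{psi}
\theta+dd^c\psi_Z\geq\omega_0,\qquad\psi_Z\leq V_\theta+\alpha\log d_Z .
\end{equation}
Indeed, $c_1(L)$ contains a K\"ahler current which is smooth on $U$ \cite{Bo}. One adds to its potential a constant and a small multiple of $\log\sum|\sigma_i|^2$, where the $\sigma_i$ are sections of an ample bundle defining $Z$. We write $\psi=\psi_{\Bp}$.

\subsection{Monotonicity and barriers}

Put $G_t=e^{kt}H_k(t)$. Then $\dot G=kT(G)$ and $\FS(G_t)=\phi_k(t)-t$.

\begin{lemma}\label{mono}
The flow (\ref{bal}) exists for all time and converges to a balanced inner product. Along it, $\det H_k$ is constant and $\int_M\phi_k\Omega$ is nonincreasing. There is $c>0$ such that $\dot G\geq ckG$. Consequently $\partial_t\phi_k\leq1-c$, and for $0<\tau\leq t$,
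\begin{equation}\label{memory}
k\int_{t-\tau}^tT(G_{t'})\,dt'\ \leq\ G_t\ \leq\ \frac{k}{1-e^{-ck\tau}}\int_{t-\tau}^tT(G_{t'})\,dt' .
\end{equation}
\end{lemma}

\begin{proof}
Global existence follows from $0\leq T(G)\leq N_kG$. The endomorphism $S=H_k^{-1}T(H_k)-\mathrm{Id}$ has trace zero. Hence $\det H_k$ is constant and $\frac{d}{dt}\int\phi_k\Omega=-\frac{V}{N_k}\tr S^2$. Properness gives the convergence.

The map $T$ is homogeneous of degree one, and $H\leq H'$ implies $T(H)\leq T(H')$. By Picard iteration, the equation $\dot G=kT(G)$ preserves the order. The mean value inequality on balls of radius $k^{-1/2}$ gives $\phi_k(0)\leq C/k$, so $T(G_0)\geq2cG_0$ with $2c=e^{-C}$. Thus $G_\e\geq(1+ck\e)G_0$ for small $\e$, and therefore $G_{t+\e}\geq(1+ck\e)G_t$ for all $t$. This proves $\dot G\geq ckG$. In particular $0\leq G_{t-\tau}\leq e^{-ck\tau}G_t$, which gives (\ref{memory}).
\end{proof}

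The next lemma is a standard consequence of $L^2$ estimates. We recall the proof because the constant must depend on $n$ only.

\begin{lemma}\label{OT}
There is $c_n>0$ with the following property. For each K\"ahler form $\omega$, all $k\geq k(\omega)$ and every quasi-psh $w$ with $\theta+dd^cw\geq\omega$,
$$\FS(\Hilb(w))\geq w+\frac1k\log\frac{c_n\omega^n}{\Omega}.$$
\end{lemma}

\begin{proof}
Let $w(x)>-\infty$. Choose coordinates centered at $x$ in which $k\omega$ is within a factor $2$ of $dd^c|z|^2$ on the ball $|z|<R$. The Ohsawa--Takegoshi theorem \cite{OT} gives a section $\sigma$ of $L^k$ on this ball with $|\sigma|^2e^{-kw}(x)=1$ and
$$\int|\sigma|^2e^{-kw}\,\Omega\leq C_{n,R}\,\frac{\Omega}{(k\omega)^n}(x).$$
Let $\chi$ be a cut-off function on the unit ball. We fix $R=R(n)$ so large that the weight $kw+n\chi(z/R)\log|z/R|^2$ gives $L^k$ a curvature at least $k\omega/2$. For large $k$, half of this absorbs the Ricci form of $\Omega$. The H\"ormander--Demailly estimate \cite{De1} then corrects $\chi(z/R)\sigma$ into a global holomorphic section. The value at $x$ is unchanged, and the bound is multiplied by a dimensional constant.
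\end{proof}

\begin{lemma}\label{barrier}
For $0<\e<1$ there is $C_\e$ such that, for $k\geq k(\e)$ and $t\geq0$,
$$(1-\e)V_\theta+\e\psi-C_\e(t+1/k)\ \leq\ \phi_k(t)\ \leq\ V_\theta+t+C/k .$$
\end{lemma}

\begin{proof}
The upper bound follows from $\phi_k(0)\leq C/k$ and $\partial_t\phi_k\leq1$. Let $w=(1-\e)V_\theta+\e\psi\leq0$. By Lemma \ref{OT}, $G\leq a\Hilb(w)$ implies $\FS(G)\geq w-\frac1k\log(aC_\e)$, hence $T(G)\leq aC_\e\Hilb(w)$. Since $G_0\leq\Hilb(w)$, Picard iteration gives $G_t\leq e^{kC_\e t}\Hilb(w)$. The lower bound follows.
\end{proof}

\subsection{Local mean value inequalities}

We work in a compact part of a chart of $U$ over which $L$ is trivial. Write $h=e^{-\vartheta}$ and $\Omega=n!\pi^{-n}f\,d\lambda$, where $d\lambda$ is the Lebesgue measure. Put $f_k=\frac{n!N_k}{Vk^n}f$, so that $f_k/f$ is a constant tending to $1$. Define
$$v_k=\vartheta+\phi_k-t,\qquad\cM g=-g_t\det(g_{i\bar j}).$$
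For $v=\vartheta+\phi-t$, Equation (\ref{flow}) reads $\cM v=f$. For $X=(x,t)$, let
$$Q_r(X)=B_r(x)\times(t-r^2,t+r^2),\qquad Q_r^-(X)=B_r(x)\times(t-r^2,t].$$
Our cylinders lie in positive time and have radius $r\geq\rho_0:=k^{-\frac12+\frac1{200}}$. We put $\kappa=kr^2$.

A function $g$ on $Q_r^-(X)$ is \emph{admissible} if the two following conditions hold.
\begin{itemize}
\item The number $-g_t$ and the eigenvalues of $(g_{i\bar j})$ lie in a fixed interval $[\Lambda^{-1},\Lambda]$.
\item After subtracting a pluriharmonic function of $z$, the function $r^{-2}g(x+rz,t+r^2\tau)$ lies in a fixed bounded subset of $C^\infty$.
\end{itemize}
Let $\sigma$ be the holomorphic function on $B_r(x)$, with $\sigma(x)=e^{kg(X)/2}$, which minimizes the mass of the measure
$$k(k/\pi)^n|\sigma|^2e^{-kg}f_k\,d\lambda\,dt'\quad\text{on }Q_r^-(X).$$
We write this measure as $e^{-\beta(g)}\gamma$, where $\gamma$ is a probability measure. The model case is that of a \emph{quadratic}
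$$P(z,t')=\mathrm{Re}\,q(z)+A(z-x)-b(t'-t),$$
where $q$ is a holomorphic polynomial of degree at most two, $A$ a positive hermitian form and $b>0$. The model probability measure is
$$\gamma_{A,b}=kb\,(k/\pi)^n\det A\ e^{-kA(z-x)+kb(t'-t)}\,d\lambda\,dt'\quad\text{on }\{t'\leq t\}.$$

\begin{known}[Local Bergman expansion]\label{BBS}
Uniformly for admissible $g$, and for every $J$,
\begin{equation}\label{expansion}
\beta(g)=\log\frac{\cM g}{f_k}(X)+\sum_{j=1}^{J-1}k^{-j}e_j(g)(X)+O(\kappa^{-J}).
\end{equation}
Here $e_j$ is a universal polynomial in the derivatives of positive order of $g_{i\bar l}$, $g_t$ and $\log f$, with coefficients smooth in $(g_{i\bar l},g_t)$. Each monomial has total order $2j$, a time derivative counting twice. Moreover,
$$\int_{B_r\setminus B_{r/2}}|\sigma|^2e^{-kg(\cdot,t)}d\lambda=O(k^{-\infty}),$$
and $\gamma-\gamma_{A,b}\to0$ in total variation, where $A=(g_{i\bar l}(X))$ and $b=-g_t(X)$.
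\end{known}

This is the expansion of Berman, Berndtsson and Sj\"ostrand \cite{BBS} at the center of the unit ball, with large parameter $\kappa$. Indeed, integration in time leaves the weight $e^{-kg(\cdot,t)}$ multiplied by a density having a full expansion in $\kappa^{-1}$, with first term $-f_k/g_t$. The construction of \cite{BBS} is local, and the comparison with the true kernel only uses H\"ormander's estimate, which holds on the ball. The homogeneity of $e_j$ follows by scaling.

The following inequalities assume no regularity of $v_k$. The third one requires the bounds
\begin{equation}\label{bounds}
\psi-C_0\leq\phi_k(t)\leq C_0\quad\text{on }M .
\end{equation}
By Lemma \ref{barrier}, these hold on bounded time intervals.

\begin{proposition}\label{mean}
\emph{(i)} Let $P$ be a quadratic with $(A,b)$ in a compact set, $u=k(v_k-P)$, and $\nu$ the normalized restriction of $\gamma_{A,b}$ to $Q^-_{\rho_0}(X)$. Then
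$$u(X)\leq\int u\,d\nu+\log\frac{\cM P}{f_k(x)}+O(1/k).$$
\emph{(ii)} If $g$ is admissible and $u=k(v_k-g)$, then $e^{u(X)-\beta(g)}\leq\int e^u\,d\gamma$.

\noindent\emph{(iii)} If in addition $u\geq-1$ on $Q_r^-(X)$ and (\ref{bounds}) holds at time $t$, then
$$e^{\beta(g)-u(X)}\leq\int e^{-u}\,d\gamma+O(k^{-\infty}).$$
\end{proposition}

\begin{proof}
Sections are viewed as functions in the trivialization. We have $e^{kv_k(X)}=\sup|s(x)|^2/G_t(s)$, and (\ref{memory}) gives
\begin{equation}\label{restrict}
G_t(s)\geq k(k/\pi)^n\int_{Q_r^-(X)}|s|^2e^{-kv_k}f_k\,d\lambda\,dt' .
\end{equation}

(i) By changing the trivialization we may assume $q=0$. Then (\ref{restrict}) gives
$$G_t(s)\geq(1-O(k^{-\infty}))\int|s|^2e^{-u}\frac{f_k}{\cM P}\,d\nu .$$
We apply Jensen's inequality. As $\nu$ is invariant under the circle action centered at $x$, we have $\int\log|s|^2d\nu\geq\log|s(x)|^2$ and $\int\log f_k\,d\nu=\log f_k(x)+O(1/k)$. The claim follows.

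(ii) The minimality of $\sigma$ means that $s(x)/\sigma(x)=\int(s/\sigma)\,d\gamma$. By the Cauchy--Schwarz inequality and (\ref{restrict}),
$$|s(x)|^2e^{-kg(X)}\leq\int|s/\sigma|^2e^{-u}d\gamma\int e^ud\gamma\leq e^{\beta(g)}G_t(s)\int e^ud\gamma .$$

(iii) Let $\chi$ be a cut-off function on $B_r(x)$, equal to $1$ on $B_{r/2}(x)$, and let $\chi_0$ be one of fixed size. We solve $\bar\partial\xi=\sigma\bar\partial\chi$ on $M$ using \cite{De1} with the weight
$$(k-m)\phi_k(t)+m\psi+n\chi_0\log|z-x|^2,$$
where $m$ is large and independent of $k$. The logarithmic pole forces $\xi(x)=0$. By (\ref{bounds}), the weight is at most $k\phi_k(t)+C$ on $M$, and at least $k\phi_k(t)-C\log k$ on the support of $\bar\partial\chi$. Since $u\geq-1$, Theorem \ref{BBS} gives $T(G_t)(\xi)=O(k^{-\infty})$, where the integral defining $T$ is applied to a non holomorphic section. The same bound holds at all earlier times, because $\FS(G_t)$ decreases in $t$.

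The upper bound in (\ref{memory}), with $\tau=r^2$, now shows that the holomorphic section $s=\chi\sigma-\xi$ satisfies
$$G_t(s)\leq e^{-\beta(g)}\int e^{-u}d\gamma+O(k^{-\infty}).$$
Finally $e^{kg(X)}=|s(x)|^2\leq e^{kv_k(X)}G_t(s)$.
\end{proof}

\subsection{Identification of the limit}

Let $\phi$ be locally bounded on $U\times[0,\infty)$, and $v=\vartheta+\phi-t$ in each chart. Call a smooth function $g$ \emph{positive} at a point if $(g_{i\bar j})>0$ and $g_t<0$ there.
\begin{itemize}
\item $\phi$ is a \emph{subsolution} if $v$ is upper semicontinuous, psh in $z$ and nonincreasing in $t$, and if every smooth $g$ touching $v$ from above at a point with $t>0$ is positive and satisfies $\cM g\geq f$ there.
\item $\phi$ is a \emph{supersolution} if $v$ is lower semicontinuous, and if every positive $g$ touching $v$ from below at a point with $t>0$ satisfies $\cM g\leq f$ there.
\end{itemize}
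Let $\overline\phi(X)$ and $\underline\phi(X)$ be the upper and lower limits of $\phi_k(Y)$ as $k\to\infty$ and $Y\to X$. We call them the relaxed limits.

\begin{proposition}\label{identify}
The function $\overline\phi$ is a subsolution and $\underline\phi$ is a supersolution. Both equal $V_\theta$ at $t=0$.
\end{proposition}

\begin{proof}
Local boundedness and the initial values follow from Lemma \ref{barrier} and the continuity of $V_\theta$. Plurisubharmonicity and monotonicity pass to the upper limit. We may assume that the contact with the test function $g$ at $X$ is strict. Along a subsequence, $v_k-g$ then attains its extremum over a fixed neighbourhood at points $X_k\to X$.

For a contact from below, Proposition \ref{mean}(iii) applied to $g$ plus a constant gives $\beta(g)\leq o(1)$ at $X_k$. Hence $\cM g\leq f$ at $X$. For a contact from above, (i) gives in the limit
$$n+1+\log\frac{f}{b\det A}\leq\tr\big(A^{-1}(g_{i\bar j})\big)-\frac{g_t}{b}\quad\text{at }X,$$
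for all $A>0$ and $b>0$. Letting $b$ or one eigenvalue of $A$ tend to $0$ shows that $g$ is positive. The choice $A=(g_{i\bar j})$, $b=-g_t$ then gives $\cM g\geq f$.
\end{proof}

\section{The $\Omega$-K\"ahler flow on the ample locus and the proof of Theorem 2}\label{pde}

\subsection{Existence for all time}

Put $\cF g=(\cM g)^{1/(n+1)}$ and $F=f^{1/(n+1)}$. As a function of the pair $g''=((g_{i\bar j}),-g_t)$, the operator $\cF$ is concave and homogeneous of degree one. It is therefore superadditive, and it is an infimum of linear parabolic operators with constant coefficients. A subsolution satisfies each of the corresponding linear inequalities in the viscosity sense, hence in the sense of distributions. Thus
\begin{equation}\label{convol}
\cF(v*\chi)\geq F*\chi
\end{equation}
for every smoothing kernel $\chi\geq0$.

Given $Z$ and $t_1>0$, we use on $(M\setminus Z)\times[0,t_1)$ the function
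\begin{equation}\label{Psi}
\Psi=\vartheta+\psi_Z-C_1(1+t)-\frac1{t_1-t}.
\end{equation}
By (\ref{psi}), it satisfies $\cF\Psi\geq2F$ when $C_1$ is large.

\begin{proposition}\label{compare}
Let $\phi^1$ be a subsolution and $\phi^2$ a supersolution. Suppose that on each bounded time interval $\phi^1\leq V_\theta+C$, and $\phi^2\geq(1-\e)V_\theta+\e\psi-C_\e$ for every $\e\in(0,1)$. If $\phi^1\leq\phi^2$ at $t=0$, then $\phi^1\leq\phi^2$.
\end{proposition}

\begin{proof}
Take $Z=\Bp$ and $C_1$ so large that $\Psi\leq v^2$ at $t=0$. The function $(1-\e)v^1+\e\Psi-v^2$ is globally defined, upper semicontinuous and nonpositive at $t=0$. It is at most $\frac\e2(\psi-V_\theta)-\frac{\e}{t_1-t}+C$. So if it is positive somewhere, it has a maximum at some $X_0$ with $0<t_0<t_1$.

Let $v^1_j$ be convolutions of $v^1$ with shrinking kernels, radial in space and involving only earlier times. Then $v^1_j\geq v^1$, and the upper relaxed limit of the $v_j^1$ is $v^1$. Hence, up to constants, the functions $g_j=(1-\e)v^1_j+\e\Psi-|X-X_0|^4$ touch $v^2$ from below at points $X_j\to X_0$. By (\ref{convol}), $\cF g_j\geq(1+\e-o(1))F$ at $X_j$, a contradiction. We conclude by letting $\e\to0$.
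\end{proof}

By Propositions \ref{identify} and \ref{compare}, $\phi:=\overline\phi=\underline\phi$ is continuous and is both a subsolution and a supersolution. Moreover,
\begin{equation}\label{finite}
\phi_k\to\phi\quad\text{locally uniformly on }U\times[0,\infty).
\end{equation}
Comparison with the stationary solutions $\phi_\Omega\pm C$ shows that $\phi-V_\theta$ is bounded. The uniqueness in Theorem \ref{main2} also follows from Proposition \ref{compare}. From now on $v=\vartheta+\phi-t$ and $v_0=\vartheta+V_\theta$.

\begin{lemma}\label{time}
One has $c\leq-\partial_tv\leq C(1+1/t)$ on $U\times(0,\infty)$.
\end{lemma}

\begin{proof}
The lower bound comes from Lemma \ref{mono}. Let $\tilde v=\vartheta+\phi_\Omega-C-2^{n+1}t$, with $\phi_\Omega-C\leq V_\theta$. Then $\cF\tilde v=2F$. For $0<\lambda<1$ we have $\lambda^{1+1/(n+1)}+2(1-\lambda)\geq1$. Hence $\lambda v(\cdot,\lambda t)+(1-\lambda)\tilde v(\cdot,t)$ defines a subsolution, and it is at most $v$. This gives $v(\cdot,\lambda t)-v(\cdot,t)\leq C(1-\lambda)(1+t)$.
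\end{proof}

\subsection{The regularity}

Fix a point of $U$. Since it lies outside $\Bp$, some $L^{m_0}$ has a section $\sigma_0$ which is nonzero at this point and vanishes on any prescribed algebraic set avoiding it. We choose $\sigma_0$ so that $Z=\{\sigma_0=0\}$ contains $\Bp$ and $U_0=M\setminus Z$ has an \'etale morphism $z:U_0\to\mathbb{C}^n$. We use $z$ as coordinates, take $\vartheta=-\frac1{m_0}\log|\sigma_0|^2_h$, and write $d=d_Z$.

By \L ojasiewicz's inequality, there are $l$ and $c'>0$ such that each $x\in U_0$ is the center of a coordinate ball of radius $\bar\delta(x)=c'd(x)^l$ with the following properties. On this ball, $d$ and $|\sigma_0|_h$ vary by a factor at most $2$, and the second derivatives of $\vartheta$ and $\log f$ are $O(d^{-l})$.

\begin{lemma}\label{slow}
After increasing $l$ and decreasing $c'$, one has $v_0(x+y)\leq v_0(x)+C$ for $x\in U_0$ and $|y|\leq\bar\delta(x)$.
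\end{lemma}

\begin{proof}
Let $s\in H^0(L^{mm_0})$ with $\sup|s|_h\leq1$, and put $u=s/\sigma_0^m$. Since $|\sigma_0|_h\leq Cd$, Cauchy's inequalities show that for a multi-index $I$ the section $\sigma_0^{m+l|I|}\partial^Iu/I!$ has norm at most $C^{m+|I|}$ on $U_0$. It therefore extends to $M$. By the definition of $V_\theta$, and since $v_0\leq\vartheta$,
$$|\partial^Iu|/I!\leq C^{m+|I|}e^{(m+l|I|)m_0v_0/2}\leq C^{m+|I|}e^{mm_0v_0/2}|\sigma_0|_h^{-l|I|}.$$
Summing the Taylor series gives $|u(x+y)|^2\leq C^me^{mm_0v_0(x)}$, as long as $|y|$ is at most a small multiple of $|\sigma_0(x)|_h^l$. On $U_0$, $v_0$ is the supremum of the functions $\frac1{mm_0}\log|u|^2$, by Lemma \ref{barrier} at $t=0$. Finally, $|\sigma_0|_h$ is bounded below by a multiple of a power of $d$.
\end{proof}

\begin{proposition}\label{laplace}
The Laplacian of $v$ is locally bounded on $U\times[0,\infty)$.
\end{proposition}

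\begin{proof}
Take $\Psi$ as in (\ref{Psi}), with $\Psi\leq v+\alpha\log d$, and put $p=3l/\alpha$. Then $e^{p(v-\Psi)}\geq d^{-3l}$. Let $\chi_1$ be a smooth radial probability density on the unit ball, and $\chi_2$ one on $(0,1)$, both with compact support. For $x\in U_0$, $0\leq t<t_1$ and $0\leq\delta\leq\bar\delta(x)$, put
$$v^\delta(x,t)=\iint v(x+\delta y,t+\e\tau)\chi_1(y)\chi_2(\tau),\qquad
\Xi=(1-\e)v^\delta+\e\Psi-v-D\delta^2e^{p(v-\Psi)}.$$
We claim that $\Xi\leq0$ for a constant $D$ independent of $\e\in(0,1)$. The proposition follows by letting $\e\to0$ and then $\delta\to0$.

By Lemma \ref{slow}, $v^\delta-v\leq C$. Hence $\Xi\to-\infty$ when $x\to Z$ or $t\to t_1$, and $\Xi\leq0$ at $\delta=\bar\delta(x)$ if $D$ is large. Also $\Xi\leq0$ at $\delta=0$, since $v$ decreases in time. If the claim fails, $\Xi$ therefore has a positive maximum at some $(X_0,\delta_0)$, where $X_0=(x_0,t_0)$ and $0<\delta_0<\bar\delta(x_0)$.

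For a complex linear form $\ell$, let $\delta(x)=\delta_0|e^{\ell(x-x_0)}|$ and
$$W(x,t)=v^{\delta(x)}(x,t)=\iint v\big(x+\delta_0e^{\ell(x-x_0)}y,\,t+\e\tau\big)\chi_1(y)\chi_2(\tau).$$
This smooth function is an average of pull-backs of $v$ by holomorphic maps, whose Jacobians at $x_0$ are $1+\delta_0\ell(y)$. We apply the concavity of $\cF$ to the convolutions of $v$, use (\ref{convol}) and pass to the limit. At $X_0$ this gives
\begin{equation}\label{W}
\cF W\geq\int F(x_0+\delta_0y)\,|1+\delta_0\ell(y)|^{\frac2{n+1}}\chi_1(y)\geq F\cdot\big(1-C\delta_0^2d^{-l}\big).
\end{equation}
The second inequality follows from Jensen's inequality and the plurisubharmonicity of $\log|1+\delta_0\ell|$. In particular, $C$ does not depend on $\ell$.

Define a smooth function $g$ near $X_0$ by
\begin{equation}\label{implicit}
g+D\delta(x)^2e^{p(g-\Psi)}=(1-\e)W+\e\Psi-\max\Xi .
\end{equation}
The left side increases with $g$, so $g$ touches $v$ from below at $X_0$. Since $\partial_\delta\Xi=0$ at the maximum, $dg(X_0)$ does not depend on $\ell$. We may thus choose $\ell$ so that the spatial differential of $2\,\mathrm{Re}\,\ell+p(g-\Psi)$ vanishes at $X_0$. Put $\mu=pD\delta_0^2e^{p(v-\Psi)(X_0)}$. Differentiating (\ref{implicit}) at $X_0$ gives
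$$(1+\mu)g''=(1-\e)W''+(\e+\mu)\Psi''.$$
In particular, $g$ is positive at $X_0$.

If $t_0>0$, then $\cF g\leq F$, and (\ref{W}) yields
$$1+\mu\geq(1-\e)(1-C\delta_0^2d^{-l})+2(\e+\mu).$$
So $\mu\leq C\delta_0^2d^{-l}$. For large $D$, this contradicts $\mu\geq pD\delta_0^2d^{-3l}$.

If $t_0=0$, a strictly psh function touches $v_0$ from below at $x_0$. This forces $V_\theta(x_0)=0$. Otherwise we could raise $v_0$ near $x_0$, by taking its maximum with $g+a(a-|z-x_0|^2)$ for small $a>0$, while keeping it psh and below $\vartheta$. Thus $v(X_0)=\vartheta(x_0)$. As $v\leq v_0\leq\vartheta$, we get $v^{\delta_0}-v\leq C\delta_0^2d^{-l}$ at $X_0$. So $\max\Xi\leq0$ for large $D$, again a contradiction.
\end{proof}

By Lemma \ref{time} and Proposition \ref{laplace}, $v$ is locally in the parabolic Sobolev space $W^{2,1}_q$ for $t>0$ and every finite $q$. Hence it has a second order expansion almost everywhere, and $\cM v=f$ almost everywhere. It follows that $v''$ stays locally in a compact set of positive pairs.

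The function $A\mapsto-1/\det A$ is concave. On a compact set of positive matrices it equals the infimum of its tangent affine functions at the points of that set. Therefore $v$ is a strong solution, hence a viscosity solution, of a concave uniformly parabolic equation. The Evans--Krylov theorem \cite{WL} and Schauder theory show that $v$ is smooth for $t>0$.

\subsection{The convergence}

Let $q_t=(\theta+dd^c\phi_t)^n/\Omega=1/(1-\partial_t\phi)$. Then $q_t\leq1/c$ and $\int_Uq_t\Omega=V$, so that
$$\frac{d}{dt}\int_U\phi_t\,\Omega=-\int_U\frac{(q_t-1)^2}{q_t}\,\Omega .$$
Since $\phi-V_\theta$ is bounded, $q_{t_j}\to1$ in $L^2$ along a sequence $t_j\to\infty$. By the stability theorem of Guedj and Zeriahi \cite[Theorem C]{GZ}, $L^2$ convergence of the densities implies uniform convergence of the normalized potentials. So the oscillation of $\phi_{t_j}-\phi_\Omega$ tends to $0$. By Proposition \ref{compare}, the supremum of $\phi_t-\phi_\Omega$ is nonincreasing and its infimum is nondecreasing. Hence $\phi_t$ converges uniformly to $\phi_\infty=\phi_\Omega+\mathrm{const}$.

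This proves Theorem \ref{main2}, except for the smooth convergence as $t\to\infty$, which is obtained at the end of Section \ref{proof}.

Let $E$ be the Monge--Amp\`ere energy \cite{BEGZ}. It is the concave increasing functional with $E(V_\theta)=0$ and differential $V^{-1}(\theta+dd^c\phi)^n$. By Lemma \ref{time} and (\ref{flow}), $\frac{d}{dt}E(\phi_t)=V^{-1}\int(q_t-1)\Omega=0$ for $t>0$. As $\phi_t\leq V_\theta+t$, letting $t\to0$ gives
\begin{equation}\label{energy}
E(\phi_\infty)\leq0 .
\end{equation}

\section{Proof of Theorem \ref{main1}}\label{proof}

\subsection{A measure estimate}

The main difficulty is to exclude narrow downward spikes of $\phi_k$. The next lemma does this at all scales above $2\rho_0$.

\begin{lemma}\label{ABP}
There are $a_0,c_0>0$, depending only on $n$ and $\Lambda$, such that the following holds for large $k$. Let $r\geq2\rho_0$ and $1/k\leq a\leq a_0$. Let $g$ be admissible on $Q_r^-(X_0)$, with $\beta(g)\geq-a$ on $Q^-_{r/2}(X)$ for all $X\in Q^-_{r/2}(X_0)$. Assume (\ref{bounds}) at the times concerned. If
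$$v_k\geq g\ \text{ on }Q_r^-(X_0),\qquad v_k(X_0)\leq g(X_0)+ar^2,$$
then $v_k\leq g+5ar^2$ on a proportion at least $c_0$ of $Q_r^-(X_0)$.
\end{lemma}

\begin{proof}
Rescale the cylinder to $Q_1^-$, with variables $(z,\tau)$, and put $W=(v_k-g)/(ar^2)$. For $p\in\mathbb{R}^{2n}$ with $|p|\leq1$, and $q\in[2,3]$, let
$$\zeta=q+p\cdot z-20|z|^2+20\tau .$$
Then $\zeta\leq4$ on $Q_1^-$, $\zeta<0\leq W$ outside $Q^-_{1/2}$, and $\zeta(0)>W(0)$. So there is a first contact point $Y\in Q^-_{1/2}$: we have $W(Y)=\zeta(Y)$, and $W\geq\zeta$ up to the time of $Y$.

By (\ref{expansion}), $\beta(g+ar^2\zeta)\geq-Ca$. We apply Proposition \ref{mean}(iii) on $Q^-_{1/2}(Y)$, where $u=\kappa a(W-\zeta)\geq0$. It gives $\int(1-e^{-u})\,d\gamma\leq Ca$. Thus, if $C_2a\leq1$,
$$\gamma\{W-\zeta\geq C_2/\kappa\}\leq2C/C_2 .$$

Divide space-time into cells, each the product of a cube of side $\kappa^{-1/2}$ and an interval of length $\kappa^{-1}$. Let $R$ be the cell of $Y$, and $R'$ the cell preceding it in time. The density of the model measure on $R'$ is bounded below by a fixed multiple of $1/|R'|$, and $\gamma$ is close to the model in total variation. Choosing $C_2$ large and then $a_0$ small, we obtain
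\begin{equation}\label{cell}
0\leq W-\zeta\leq C_2/\kappa\quad\text{on three quarters of }R'.
\end{equation}
All these constants depend only on $n$ and $\Lambda$.

Suppose that two functions $\zeta$ and $\tilde\zeta$ have contact points in the same cell $R$. Their difference is an affine function of $z$. By (\ref{cell}) it is $O(1/\kappa)$ on half of $R'$, hence on all of $R'$. So $R$ determines $p$ up to $O(\kappa^{-1/2})$ and, once $p$ is given, determines $q$ up to $O(\kappa^{-1})$. The parameters $(p,q)$ attached to one cell therefore have measure $O(\kappa^{-n-1})=O(|R|)$. It follows that the total volume of the cells containing a contact point is bounded below. By (\ref{cell}), $W\leq5$ on three quarters of each corresponding $R'$.
\end{proof}

\subsection{Zero order approximation, uniformly in time}

\begin{lemma}\label{L1}
One has $\phi_k(t)\leq C$ for all $t$. If $k\to\infty$ and $t_k\to\infty$, then $\phi_k(t_k)\to\phi_\infty$ in $L^1(M)$.
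\end{lemma}

\begin{proof}
The argument is variational, as in \cite{BBGZ}. The upper bound follows from $\int\phi_k(t)\Omega\leq\int\phi_k(0)\Omega\leq C$ and the compactness of normalized $\theta$-psh functions.

Suppose that $\phi_k(t_k)\leq w$ along a subsequence, where $w$ is continuous. The arithmetic-geometric inequality gives
$$\det\Hilb(w)\leq\det T(H_k(t_k))\leq\det H_k(t_k)=\det\Hilb(0).$$
By the theorem of Berman and Boucksom \cite{BB},
$$\frac1{kN_k}\log\frac{\det\Hilb(0)}{\det\Hilb(w)}\longrightarrow E(P_\theta w),$$
where $P_\theta w$ is the largest $\theta$-psh function below $w$. Hence $E(P_\theta w)\geq0$. Taking $w$ constant shows that $\sup\phi_k(t_k)$ is bounded below, so the sequence is relatively compact in $L^1$.

Let $u$ be a limit point. By Hartogs' lemma, the above applies to every continuous $w>u$. Letting $w$ decrease to $u$ gives $E(u)\geq0\geq E(\phi_\infty)$, by (\ref{energy}). Next, by Lemmas \ref{mono} and \ref{barrier} and by (\ref{finite}), $\int u\,\Omega\leq\int\phi_t\Omega$ for each finite $t$. Hence $\int u\,\Omega\leq\int\phi_\infty\Omega$. The maximizers of $E(u)-V^{-1}\int u\,\Omega$ are the functions $\phi_\infty+\mathrm{const}$ \cite{BBGZ}. So $u$ is one of them, and our two inequalities force the constant to vanish.
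\end{proof}

\begin{proposition}\label{C0}
The bounds (\ref{bounds}) hold for all $t\geq0$ with a single constant. For each compact $K\subset U$, $\phi_k\to\phi$ uniformly on $K\times[0,\infty)$.
\end{proposition}

\begin{proof}
Fix $K$ and $\delta>0$, and let $a_0$ be given by Lemma \ref{ABP} for $\Lambda=2$. The set $\Bp$ has measure zero. So for each $\e>0$, Yau's theorem provides a K\"ahler form $\omega_\e=\omega_0+dd^c\chi_\e$ with
$$c_n(\e\omega_\e)^n\geq4\Omega\quad\text{on an open neighbourhood }O\text{ of }\Bp,$$
and with $\omega_\e^n/\Omega$ bounded in $L^2$ independently of $\e$. By \cite{Ko}, we may take $\chi_\e$ bounded independently of $\e$. Put
$$w=(1-\e)\phi_\infty+\e(\psi+\chi_\e-C),$$
with $C$ chosen so that $w\leq\phi_\infty$. We fix $\e$ so small that $w\geq\phi_\infty-\delta$ on $K$ and $n\log(1-\e)\geq-a_0/2$. Note that $w-\psi$ is bounded below, that $\theta+dd^cw\geq\e\omega_\e$, and that $(\theta+dd^cw)^n\geq(1-\e)^n\Omega$ on $U$.

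Choose $t_*$ with $|\phi_t-\phi_\infty|\leq\delta/4$ for $t\geq t_*$. We claim that for large $k$,
\begin{equation}\label{claim}
\phi_k(t)\geq w-\delta\quad\text{for all }t\geq t_* .
\end{equation}
On $[t_*,t_*+1]$ we even have $\phi_k\geq w-\delta/2$. Near $\Bp$ this follows from Lemma \ref{barrier} with $\e/2$, and elsewhere from (\ref{finite}).

If the claim fails along a subsequence, let $t_k>t_*+1$ be the first time after $t_*$ at which the continuous function $\inf_U(\phi_k(t)-w)$ equals $-\delta$. By (\ref{memory}) with $\tau=1$, we have $H_k(t_k)\leq2e^{k\delta}\Hilb(w)$. Lemma \ref{OT} then gives $\phi_k(t_k)\geq w-\delta+k^{-1}\log2$ on $O$. So the infimum is attained at a point $x_k$ of the compact set $M\setminus O\subset U$. We may assume that $x_k\to x_\infty$.

Choose a chart in which the complex Hessian of $\vartheta+w$ is the identity at $x_\infty$. For a small fixed $r$ with $5a_0r^2\leq\delta/2$, Lemma \ref{ABP} applies on $Q^-_r(x_k,t_k)$ to $g=\vartheta+w-\delta-t$, with $a=a_0$. So there are times $t_k'\geq t_*$ at which $\phi_k(t_k')\leq\phi_\infty-\delta/2$ on a set of measure bounded below. But by (\ref{finite}) and Lemma \ref{L1}, a subsequence of $\phi_k(t_k')$ converges in measure to some $\phi_t$ with $t_*\leq t\leq\infty$. Since $\phi_t\geq\phi_\infty-\delta/4$, this is a contradiction, and (\ref{claim}) is proved.

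Together with Lemma \ref{barrier} on $[0,t_*]$ and Lemma \ref{L1}, inequality (\ref{claim}) gives (\ref{bounds}). Now let $t_k\to\infty$. By (\ref{claim}), $\phi_k(t_k)\geq\phi_\infty-2\delta$ on $K$ for large $k$. By Lemma \ref{L1} and Hartogs' lemma, $\phi_k(t_k)\leq\phi_\infty+o(1)$ on $K$. With (\ref{finite}), this proves the uniform convergence.
\end{proof}

\subsection{Second order approximation}

Put $\rho=k^{-\frac12+\frac1{100}}$, so that $\rho_0/\rho\to0$. A quadratic $P$ is \emph{adapted} at $X=(x,t)$ if $b\det A=f_k(x)$.

\begin{lemma}\label{blow}
Consider a sequence of data $(k,X,r,a,P)$ with $k\to\infty$, $a\to0$ and $\rho\leq r\leq a^2$. Suppose that $P$ is adapted at $X$, and that $(A,b)$ converges to a positive pair $(A_\infty,b_\infty)$. Suppose also that
$$w(z,\tau)=\frac{(v_k-P)(x+rz,\,t+r^2\tau)}{ar^2}$$
satisfies $|w|\leq1$ on $Q_1$. Then a subsequence of the $w$ converges locally uniformly to a solution of the heat equation
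$$\cL w_*:=\tr\big(A_\infty^{-1}(\partial_i\partial_{\bar j}w_*)\big)-b_\infty^{-1}\partial_\tau w_*=0 .$$
\end{lemma}

\begin{proof}
We may assume that $w\to w_*$ weakly in $L^2$. Let $\overline w$ and $\underline w$ be the relaxed limits. Note that $r+1/k=o(a)$.

\emph{Step 1.} For a fixed smooth function $\zeta$, the structure of the $e_j$ gives $k^{-j}e_j(P+ar^2\zeta)=O(\kappa^{-j}(a+r))$. Therefore $\beta(P+ar^2\zeta)=a\cL\zeta+o(a)$. We apply Proposition \ref{mean}(ii) and (iii) at contact points, as in Proposition \ref{identify}. This gives $\cL\overline w\geq0\geq\cL\underline w$ in the viscosity sense, hence in the sense of distributions.

\emph{Step 2: $\overline w\leq w_*$ at each parabolic Lebesgue point $Y=(y,\tau)$ of $w_*$.} By Proposition \ref{mean}(i), in the rescaled variables,
$$w(Y')\leq\int w(Y'+\cdot)\,d\nu+o(1/\kappa)$$
locally uniformly in $Y'\in Q_1$. Take points tending to $Y$ along which $w$ tends to $\overline w(Y)$, and start from them the random walk with step law $\nu$. Fix a small $s>0$, and stop the walk after $J$ steps, where $J$ is uniformly distributed among the integers of $[b\kappa s^2,4b\kappa s^2]$. By Doob's inequality, the walk leaves $Q_{\sqrt s}(Y)$ with probability $O(s)+o(1)$.

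Up to $O(k^{-\infty})$ in total variation, the law of $J$ steps is the product of a Gaussian of covariance $JA^{-1}/\kappa$ and a gamma law of shape $J$ and rate $b\kappa$. The sum of these gamma densities over our range of $J$ is $b\kappa$ times a Poisson probability. This probability tends to $1$ for elapsed times in $[2s^2,3s^2]$. So the law of the endpoint dominates, up to $o(1)$, a fixed multiple $c_1$ of the uniform probability on $Q'=B_s(y)\times(\tau-3s^2,\tau-2s^2)$.

Let $m_s$ be the supremum of $\overline w$ on $Q_{2\sqrt s}(Y)$. Then $m_s-w\geq-o(1)$ until the exit from $Q_{\sqrt s}(Y)$. Optional stopping gives in the limit
$$\frac{c_1}{|Q'|}\int_{Q'}(m_s-w_*)\leq m_s-\overline w(Y)+O(s).$$
As $s\to0$ we have $m_s\to\overline w(Y)$, and the assertion follows. Since $\limsup w\leq w_*$ almost everywhere, the weak convergence improves to $w\to w_*$ in $L^1$.

\emph{Step 3: $w_*\leq\underline w$ at each such point $Y$.} Let $\e>0$, and let $s$ be so small that $\underline w>\underline w(Y)-\e$ on the closure of $Q_{2s}(Y)$. Take points tending to $Y$ along which $w$ tends to $\underline w(Y)$. At these points we apply Lemma \ref{ABP} to $g=P+ar^2(\underline w(Y)-\e)$, with radius $sr$ and with $2\e a/s^2$ in place of $a$. By the $L^1$ convergence, $w_*\leq\underline w(Y)+9\e$ on a proportion $c_0$ of $Q_s^-(Y)$. We let $s\to0$ and then $\e\to0$.

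Thus $\overline w=w_*=\underline w$ at the Lebesgue points, and $\cL w_*=0$ by Step 1. Hence $w_*$ is smooth and every point is a Lebesgue point. So $\overline w=\underline w$ everywhere, which is the assertion.
\end{proof}

\begin{proposition}\label{C2}
Let $K$ be a compact part of the chart and $\tau>0$. There are $r_1$ and $C$ such that, for large $k$ and every $X\in K\times[\tau,\infty)$, there is an adapted quadratic $P_X$ with
\begin{equation}\label{campanato}
|v_k-P_X|\leq Cr^{5/2}\quad\text{on }Q_r(X),\qquad\rho\leq r\leq r_1 .
\end{equation}
Its pair $(A,b)$ lies in a fixed compact set of positive pairs.
\end{proposition}

\begin{proof}
Let $\mathcal K$ be a compact set of positive pairs. It will be a neighbourhood of the values of $v''$ on $K\times[\tau,t_*]$, or of those of $(\vartheta+\phi_\infty-t)''$ on $K$.

For $(A_\infty,b_\infty)\in\mathcal K$, a limit $w_*$ in Lemma \ref{blow} differs on $Q_\lambda$ by at most $C\lambda^3$ from its Taylor polynomial $\zeta$ of parabolic degree two, and $\cL\zeta=0$. Fix $\lambda<1/2$ with $C\lambda^3\leq\frac12\lambda^{5/2}$. The quadratic $P+ar^2\zeta$ becomes adapted after a change $o(a)$ of its coefficient $b$.

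Arguing by contradiction, we find $a_1>0$ with the following property for large $k$. Suppose that $a\leq a_1$, that $\rho\leq r\leq a^2$, and that $|v_k-P|\leq ar^2$ on $Q_r(X)$, where $P$ is adapted with pair in $\mathcal K$. Then there is an adapted $P'$ with
$$|v_k-P'|\leq\lambda^{1/2}a(\lambda r)^2\ \text{ on }Q_{\lambda r}(X),\qquad|P'-P|\leq Car^2\ \text{ on }Q_r(X).$$
The condition $r\leq a^2$ is preserved by $(r,a)\mapsto(\lambda r,\lambda^{1/2}a)$, and the total change of $(A,b)$ under iteration is $O(a_1)$. For small $a_1$ we can therefore iterate down to the scale $\rho$, which gives (\ref{campanato}).

It remains to start the iteration. Let $P$ be the Taylor quadratic of $\vartheta+\phi_\infty-t$ at $X$, with $b$ multiplied by $f_k/f$. Choose $r_1\leq a_1^2$ small, and then $t_*$ and $k$ large. By Theorem \ref{calabi} and Proposition \ref{C0}, $|v_k-P|\leq a_1r_1^2$ on $Q_{r_1}(X)$ whenever $t\geq t_*$. For $\tau\leq t\leq t_*$, we argue in the same way with the Taylor quadratic of the smooth function $v$.
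\end{proof}

\subsection{Higher order approximations}

From now on $\kappa=k\rho^2=k^{1/50}$ and $R=\kappa^{1/2}\rho$. Then $kR^{5/2}=k^{-1/5}$. We say that a function is $O_\rho(\e)$ if, for every $m\geq0$, its derivatives of parabolic order $m$ are $O(\e\rho^{-m})$. We first show that $v_k$ does not oscillate below the scale $\rho$.

\begin{lemma}\label{micro}
One has $k(v_k-P_X)=O_\rho(k^{-1/5})$ on $Q_\rho(X)$.
\end{lemma}

\begin{proof}
Let $R_j=2^{-j}R$. We construct by induction functions $g_j$ on $Q_{R_j}(X)$ with
\begin{equation}\label{gj}
k(g_j-P_X)=O_\rho(k^{-1/5}),\qquad k|v_k-g_j|\leq\e_j:=C_jk^{-\frac15-\frac j{10}} .
\end{equation}
By (\ref{campanato}), we can take $g_0=P_X$.

Given $g_j$, let $u=k(v_k-g_j)$, extended by zero. Proposition \ref{mean}(ii) and (iii), on cylinders of radius $\rho$, give
$$u(Y)=\int u\,d\gamma+\beta(g_j)+O(\e_j^2),\qquad Y\in Q_{3R_j/4}(X).$$
Since $P_X$ is adapted, a truncation of (\ref{expansion}) writes $\beta(g_j)=\tilde\beta(Y)+O(\e_j^2)$, with $\tilde\beta=O_\rho(k^{-1/5}/\kappa)$. The weight $e^{-kg_j}f_k$ is within a factor $1+O(k^{-1/5})$ of $e^{-kP_X}f_k(x)$. So the two minimizers differ by $O(k^{-1/5})$ in norm, and $\gamma$ is within $O(k^{-1/5})$ of the model measure of $P_X$ in total variation. Let $\Gamma$ be the translation invariant operator of averaging against this model measure. Then
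\begin{equation}\label{linear}
(1-\Gamma)u=\tilde\beta+O(k^{-1/5}\e_j)\quad\text{on }Q_{3R_j/4}(X).
\end{equation}

Choose probability weights $\pi_J$ proportional to $\chi(J/\kappa)$, where $\chi\geq0$ is smooth and supported in $(1,2)$. Put
$$S=\sum_J\pi_J\Gamma^J,\qquad S'=\sum_J\pi_J\sum_{0\leq i<J}\Gamma^i,\qquad\text{so that}\quad1=S+S'(1-\Gamma).$$
The kernel of $S'$ is positive, of mass at most $2\kappa$. Both kernels have mass $O(k^{-\infty})$ outside the cylinder of radius $R_j/8$.

The kernel of $\Gamma^J$ is the product of a Gaussian $p_J$ of covariance $JA^{-1}/k$ and a gamma density $q_J$ in the elapsed time, with $q_J'=kb(q_{J-1}-q_J)$. In $L^1$ norm, each space derivative of $\sum\pi_Jp_Jq_J$ costs a factor $O(\rho^{-1})$. By summation by parts in $J$, each time derivative costs $O(k/\kappa)=O(\rho^{-2})$. Hence $Su=O_\rho(\e_j)$.

We cut off $\tilde\beta$ smoothly outside $Q_{2R_j/3}(X)$. Then $S'\tilde\beta=O_\rho(k^{-1/5})$, and (\ref{linear}) gives
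$$u=Su+S'\tilde\beta+O(\kappa k^{-1/5}\e_j)\quad\text{on }Q_{R_j/2}(X).$$
Since $\kappa k^{-1/5}\leq k^{-1/10}$, the function $g_{j+1}=g_j+(Su+S'\tilde\beta)/k$ satisfies (\ref{gj}).

Each derivative of $v_k$ on $Q_{2\rho}(X)$ is bounded by some power of $k$. Indeed, $e^{kv_k}=\sum|s_i|^2$ for a $G_t$-orthonormal basis $(s_i)$. By (\ref{campanato}), in a suitable trivialization this sum is bounded above and below on each ball of radius $k^{-1/2}$, so Cauchy's inequalities control the space derivatives. For the time derivatives we use $\dot G=kT(G)$, noting that the derivatives of $T$ at $G_t$ are $O(N_k)$ in this basis. Interpolation between these bounds and (\ref{gj}), with $j$ large, gives the lemma.
\end{proof}

\noindent\emph{Proof of Theorem \ref{main1}.} Let $\|\cdot\|_s$ denote the parabolic H\"older norm of non integral order $s$ on cylinders of fixed size, which we shrink finitely many times. All estimates are uniform over $K\times[\tau,\infty)$.

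By (\ref{campanato}), the coefficients of order two of $P_X$ and $P_Y$ differ by $O(r^{1/2})$ when $X$ and $Y$ are at parabolic distance $r\geq\rho$. Since $k^{-1/5}\leq\rho^{1/4}$, Lemma \ref{micro} then gives
\begin{equation}\label{holder}
\|\phi_k\|_{2+1/4}\leq C .
\end{equation}
The same lemma shows that $v_k$ is itself admissible on cylinders of radius $\rho$. Proposition \ref{mean} with $g=v_k$ gives $\beta(v_k)=O(k^{-\infty})$. That is, for every $J$,
$$\log\frac{\cM v_k}{f_k}+\sum_{j=1}^{J-1}k^{-j}e_j(v_k)=O(\kappa^{-J}).$$
The left side is $O_\rho(1)$. By interpolation, it is bounded in $\|\cdot\|_s$ if $J=J(s)$ is large. The homogeneity of $e_j$ and the interpolation inequalities give $\|e_j(v_k)\|_s\leq C(1+\|\phi_k\|_{s+2+2j})$. In view of (\ref{holder}), the interior Schauder estimates for the operator $\log\cM$ yield
\begin{equation}\label{boot}
\|\phi_k\|_{s+2}\leq C\big(1+\|\log\cM v_k\|_s\big)\leq C\Big(1+\sum_{j=1}^{J-1}k^{-j}\|\phi_k\|_{s+2+2j}\Big).
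\end{equation}

Consider the assertion that $\|\phi_k\|_{s+2}\leq C_{s,i}(1+\rho^{-s}\kappa^{-i})$ for all non integral $s>0$. It holds for $i=0$ by Lemma \ref{micro}. Since $k^{-j}\rho^{-2j}=\kappa^{-j}$, inequality (\ref{boot}) carries it from $i$ to $i+1$. Taking $i$ large, we find that every derivative of $\phi_k$ is bounded on $K\times[\tau,\infty)$, independently of $k$.

By Proposition \ref{C0}, the same bounds hold for $\phi$. Interpolation gives the convergence in $C^m(K\times[\tau,\infty))$. It also gives the smooth convergence of $\phi_t$ to $\phi_\infty$, which completes Theorem \ref{main2}. Letting $t\to\infty$ with $k$ fixed, we obtain $\|\FS(H_k(\infty))-\phi_\infty\|_{C^m(K)}\to0$. \qed

\section{Remarks on the degenerate cases}\label{last}

The restrictions in Theorem \ref{main1} cannot be dropped in general. The limit $V_\theta$ at $t=0$ need not be $C^2$, even for $L$ ample, if $\theta$ is not semipositive. If $L$ is not nef, all the potentials equal $-\infty$ at some point of $\Bp$.

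Conjecture 1 of \cite{CK} concerns a big line bundle with a smooth semipositive form in $c_1(L)$, and a positive volume form with $L^p$ density. It predicts that the $\Omega$-K\"ahler flow exists weakly and converges to a solution of the Calabi problem which is continuous on $M$ and locally $C^{1,1}$ on $U$. The last property forces the density to be locally bounded on $U$, so it requires more than $L^p$ integrability. For smooth $\Omega$, Theorem \ref{main2} gives a classical flow on $U$ and smooth convergence, without the semipositivity assumption, and Theorem \ref{main1} gives its quantization. We do not treat here densities which are merely $L^p$, nor the continuity of $\phi_\infty$ across $\Bp$.

\end{document}
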